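\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bc}{\mathbf c}
\newcommand{\sw}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[All eigenvalues of strong $\delta$-interactions]{Uniform asymptotics of all eigenvalues for strong $\delta$-interactions on curves with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
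Let $\Gamma\subset\R^2$ be a closed piecewise $C^3$ curve with corners of arbitrary openings and no cusps. For large $\alpha$ the operator $-\Delta-\alpha\delta_\Gamma$ has about $|\Gamma|\alpha/2\pi$ negative eigenvalues. We determine all of them with an error which tends to zero uniformly in the eigenvalue number. Apart from finitely many corner-induced ones, they are given by an effective operator on $\Gamma$ whose potential and vertex conditions depend on the energy. No non-resonance condition is needed. At zero energy the scattering phases of a corner are computed in closed form, which yields an explicit formula for the number of bound states in terms of the side lengths and the angles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A quantum wire along a closed curve $\Gamma\subset\R^2$, from which the particle is allowed to tunnel, is modeled by the operator $H^\Gamma_\alpha=-\Delta-\alpha\delta_\Gamma$ with the quadratic form
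\[
\int_{\R^2}|\nabla u|^2\,dx-\alpha\int_\Gamma|u|^2\,ds,\qquad u\in H^1(\R^2),\quad\alpha>0.
\]
Its spectrum consists of $[0,\infty)$ and finitely many negative eigenvalues $E_1\le E_2\le\dots$, see \cite{BEKS}. For a $C^4$ loop of length $L$ and curvature $k$, Exner and Yoshitomi \cite{EY} proved that $E_n=-\alpha^2/4+E_n(-\partial^2-k^2/4)+\cO(\alpha^{-1}\log\alpha)$ for fixed $n$ and $\alpha\to\infty$, and that there are $L\alpha/2\pi+\cO(\log\alpha)$ eigenvalues in total.

Curves with corners were treated by Benhellal, K\"orner and Pankrashkin \cite{BKP}, and we keep their setting. The Jordan curve $\Gamma$ consists of $C^3$ arcs $\Gamma_1,\dots,\Gamma_M$ with lengths $l_j$ and curvatures $k_j$, and $L=\sum l_j$. The arcs $\Gamma_{j-1}$ and $\Gamma_j$ meet at $A_j$ with interior angle $2\theta_j\in(0,2\pi)\setminus\{\pi\}$. Let $\Gamma_\theta$ be the union of the two rays $\arg x=\pm\theta$. The operator $-\Delta-\delta_{\Gamma_\theta}$ has a finite number $\kappa(\theta)$ of eigenvalues below its essential spectrum $[-\frac14,\infty)$. Let $\mathcal E_1\le\dots\le\mathcal E_\cK$, with $\cK=\sum\kappa(\theta_j)$, be these eigenvalues for all the corners together. By \cite[Thm.~1.1]{BKP},
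\begin{equation}\label{bkp1}
E_n=\mathcal E_n\alpha^2+\cO(\alpha^{4/3})\ \text{ for }n\le\cK,\qquad E_n=-\tfrac14\alpha^2+o(\alpha^2)\ \text{ for fixed }n>\cK.
\end{equation}
If all the corners satisfy a non-resonance condition, which is verified there for $\theta_j\in[\frac\pi4,\frac{3\pi}4]$, then \cite[Thm.~1.2]{BKP} gives, for fixed $n$,
\begin{equation}\label{bkp2}
E_{\cK+n}=-\frac{\alpha^2}4+E_n\Big(\bigoplus_j\big(D_j-\tfrac14k_j^2\big)\Big)+\cO\Big(\frac{\log\alpha}{\sqrt\alpha}\Big),
\end{equation}
where $D_j$ is the Dirichlet Laplacian on $(0,l_j)$.

Thus \eqref{bkp2} restricts the angles, and it describes only the lowest eigenvalues of a family whose size grows like $\alpha$. We remove both restrictions.

Several related works have guided us. The scheme of \cite{BKP} comes from the Robin problem \cite{KOBP}, whose resonant angles were recently determined in \cite{P26}. Estimates for negative Robin eigenvalues which are uniform in the eigenvalue number are known for smooth domains \cite{HK}. The use of scattering matrices as energy-dependent vertex conditions is taken from the theory of thin waveguide networks \cite{MV,G}, where it is also known that a small perturbation of a threshold resonance produces a non-trivial coupling \cite{CE}. Theorem~\ref{thm-count} is an analog of the asymptotics of Steklov eigenvalues of curvilinear polygons \cite{LPPS}. For the broken line itself, generalized eigenfunctions at negative energies were constructed by Lyalinov \cite{L20,L23} through Kontorovich--Lebedev integrals, a tool which we borrow in Lemma~\ref{lem-emb}.

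\subsection{Main results}
Put $h=2/\alpha$ and write the energies in $[-\alpha^2/4,0]$ as $-h^{-2}(1-z)$ with $z\in[0,1]$. Let $(s,t)$ be Cartesian coordinates along and across the upper ray of $\Gamma_\theta$. We show in Proposition~\ref{prop-U} that the equation
\begin{equation}\label{model}
(-\Delta+1-z-2\delta_{\Gamma_\theta})U=0
\end{equation}
has, up to factors, exactly one solution $U_+$ even in $x_2$ and one solution $U_-$ odd in $x_2$ which in the upper half-plane are equal to $F_\pm(s)e^{-|t|}$ plus a term of finite energy, where
\begin{equation}\label{F}
F_\pm''=-zF_\pm,\qquad F_\pm(0)=\sin\omega_\pm,\qquad F'_\pm(0)=\cos\omega_\pm .
\end{equation}
The real \emph{phases} $\omega_\pm(\theta,z)$ are fixed by their continuity on $(0,\pi)\times[0,1]$ and by the values $\omega_+=\frac\pi2$, $\omega_-=0$ for the straight line $\theta=\frac\pi2$. We also need a real symmetric $2\times2$ matrix $B_j(z)$, given by the integral \eqref{B}. It depends only on $\theta_j$, on $z$ and, linearly, on the two one-sided curvatures at $A_j$. In particular, it vanishes for polygons.

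For $f=(f_j)\in\bigoplus H^2(0,l_j)$ and small $s$ put $f_{j\pm}(s)=\big(f_j(s)\pm f_{j-1}(l_{j-1}-s)\big)/\sqrt2$. With $\omega_{j\pm}=\omega_\pm(\theta_j,z)$ define $\mathbf a_j,\mathbf b_j\in\R^2$ by
\[
\mathbf a_{j\pm}=f_{j\pm}(0)\sin\omega_{j\pm}+hf'_{j\pm}(0)\cos\omega_{j\pm},\qquad
\mathbf b_{j\pm}=f'_{j\pm}(0)\sin\omega_{j\pm}-h^{-1}f_{j\pm}(0)\cos\omega_{j\pm}.
\]
The effective operator is the self-adjoint operator in $L^2(\Gamma)$ given by
\begin{equation}\label{T}
T_zf=-f''+Vf,\qquad V=-\tfrac14(1-z)(1-5z)\,k^2,\qquad \mathbf b_j=B_j(z)\mathbf a_j\ \text{ for all }j.
\end{equation}
When the vertex conditions vary, eigenvalues may escape to $-\infty$ or arrive from there. We therefore number the eigenvalues $\lambda_n(z)\in[-\infty,\infty)$, $n\in\mathbb Z$, of $T_z$ in non-decreasing order \emph{by continuity} in $(\omega,B,V)$. The starting point is the usual numbering for the periodic Laplacian, which corresponds to $\omega_{j+}=\frac\pi2$, $\omega_{j-}=0$, $B=V=0$; see Subsection~\ref{ss-1d}. Each $\lambda_n$ is continuous in $z$, so the equation
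\begin{equation}\label{fix}
z=\min\big\{1,\max\{0,h^2\lambda_n(z)\}\big\}
\end{equation}
has a solution. Finally, let $\Lambda_n$ be the $n$-th min-max value of $H^\Gamma_\alpha$, which is $E_n$ if this eigenvalue exists and $0$ otherwise.

\begin{theorem}\label{thm-main}
Let the angles be arbitrary, and let $\frac12<\sigma<\min_j\frac{\pi}{2\max\{\theta_j,\pi-\theta_j\}}$. There are $C,\alpha_0>0$ such that for all $\alpha\ge\alpha_0$, all $n>\cK$ and any solution $z_n$ of \eqref{fix},
\[
\Big|\Lambda_n-\min\Big\{0,-\frac{\alpha^2}4+\lambda_n(z_n)\Big\}\Big|\le\frac C\alpha\Big(\frac1\alpha+\sqrt{1-z_n}\Big)^{2\sigma-2}\le C\alpha^{1-2\sigma}.
\]
\end{theorem}

So the error tends to zero uniformly in $n$, and for each $c>0$ it is $\cO(1/\alpha)$ for all the eigenvalues with $n>\cK$ lying below $-c\alpha^2$.

To compare this with \eqref{bkp2}, call the channel $(j,\pm)$ \emph{critical} if $\cos\omega_\pm(\theta_j,0)=0$. Let $T_\infty$ be the $\alpha$-independent operator with the form
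\[
\sum_j\int_0^{l_j}\big(|f_j'|^2-\tfrac14k_j^2|f_j|^2\big)ds+\sum_jB_j(0)\mathbf a_j\cdot\mathbf a_j,\qquad \mathbf a_{j\pm}=f_{j\pm}(0)\sin\omega_\pm(\theta_j,0),
\]
defined on those $f\in\bigoplus H^1(0,l_j)$ for which $f_{j\pm}(0)=0$ in every non-critical channel. For $E\le0$ let $N(E)$ be the number of eigenvalues of $H^\Gamma_\alpha$ in $(-\infty,E)$.

\begin{corollary}\label{cor}
For arbitrary angles and $\alpha\to\infty$ one has, uniformly in $E\le0$ and in all $n\ge1$ for which $E_{\cK+n}$ exists,
\begin{gather}
N(E)=\frac L\pi\sqrt{(E+\alpha^2/4)_+}+\cO(1),\label{weyl}\\
E_{\cK+n}=-\frac{\alpha^2}4+E_n(T_\infty)+\cO\Big(\frac{n^2}\alpha\Big).\label{fixed}
\end{gather}
In particular, whenever \eqref{bkp2} holds, it holds uniformly in $n$ with the remainder $\cO(n^2/\alpha)$.
\end{corollary}

At the upper end of the discrete spectrum the phases are elementary:
\begin{equation}\label{beta}
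\omega_+(\theta,1)=\frac\pi2+\beta(\theta),\qquad\omega_-(\theta,1)=-2\beta(\theta),\qquad\beta(\theta):=\frac{\pi(\pi-2\theta)^2}{24\,\theta(\pi-\theta)}.
\end{equation}
Put $\beta_j=\beta(\theta_j)$. For $p>0$ define a unitary matrix $\mathbf U(p)$, indexed by the $2M$ oriented edges, as follows. An oriented edge of length $l$ ending at $A_j$ is sent to $e^{ipl-i\beta_j}\cos3\beta_j$ times its continuation through $A_j$ plus $ie^{ipl-i\beta_j}\sin3\beta_j$ times its reversal. Write the eigenvalues of $\mathbf U(p)$ as $e^{i\vartheta_m(p)}$ with $\vartheta_m(p)\in(0,2\pi]$, and consider the integer
\[
\mathcal N(p)=M+\frac1\pi\Big(Lp-\sum_{j=1}^M\beta_j\Big)-\frac1{2\pi}\sum_{m=1}^{2M}\vartheta_m(p).
\]

\begin{theorem}\label{thm-count}
There is $C>0$ such that for large $\alpha$ the number of negative eigenvalues of $H^\Gamma_\alpha$ satisfies
\[
\mathcal N\Big(\frac\alpha2-\frac C\alpha\Big)\le N(0)\le\mathcal N\Big(\frac\alpha2+\frac C\alpha\Big).
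\]
\end{theorem}

Hence $N(0)=\mathcal N(\alpha/2)$ exactly, unless $\alpha/2$ is within $C/\alpha$ of a jump of $\mathcal N$. Ordinary perturbation theory brings the remaining eigenvalues to the precision $o(1)$ as well.

\begin{proposition}\label{prop-corner}
For $n\le\cK$ there are $e_n,e_n'\in\R$ with $E_n=\mathcal E_n\alpha^2+e_n\alpha+e'_n+o(1)$.
\end{proposition}

\begin{remark}
For a curve with one corner, $\mathcal N(p)=\big\lceil\frac{Lp+2\beta}{2\pi}\big\rceil+\big\lceil\frac{Lp-4\beta}{2\pi}\big\rceil-1$. For a right angle $\beta=\pi/18$, so eigenvalues emerge from $0$ at $L\alpha/2=2\pi m-\pi/9+\cO(1/m)$, whereas $L\sqrt{E_n(T_\infty)}=\pi n+\cO(1/n)$. The uniform remainder in \eqref{fixed} therefore cannot be replaced by $o(n^2/\alpha)$. We do not claim that the exponent $1-2\sigma$ in Theorem~\ref{thm-main} is optimal, and we do not determine which angles have critical channels.
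\end{remark}

\subsection{Structure of the paper}
We compute $N(E)$ as the index of a quadratic form. Section~\ref{sec-pre} contains the abstract and one-dimensional tools. In Section~\ref{sec-line} we exclude embedded eigenvalues for the broken line, construct $U_\pm$ with estimates uniform up to zero energy, and prove \eqref{beta}. Section~\ref{sec-trunc} studies the broken line after the guided mode has been removed far from the vertex. Curvature is introduced in Section~\ref{sec-curved}. In Section~\ref{sec-final} we reduce the problem to one dimension by a Schur complement and prove the main results.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation and quadratic forms}
We work in real Hilbert spaces and write $\jap x=\sqrt{1+|x|^2}$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and a smooth $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$.

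For a bounded symmetric form $q$ we put $q(u)=q(u,u)$, and $\ind q$ is the maximal dimension of a subspace on which $q$ is negative definite. We say that $q$ has \emph{gap} $\varkappa>0$ on a closed subspace $Z$ if $\|q(v,\cdot)\|_{Z^*}\ge\varkappa\|v\|$ for all $v\in Z$. By the min-max principle, $q|_Z$ has gap $\varkappa$ and index $m<\infty$ if and only if $q\le-\varkappa\|\cdot\|^2$ on a subspace of dimension $m$ and $q\ge\varkappa\|\cdot\|^2$ on a subspace of codimension at most $m$.

\begin{lemma}\label{lem-schur}
Let $X=X'\dotplus Z$, and let $q$ have gap $\varkappa$ on $Z$. Then $\ind q=\ind q|_Z+\ind q'$ for a form $q'$ on $X'$ with $|q'(u)-q(u)|\le\varkappa^{-1}\|q(u,\cdot)\|^2_{Z^*}$.
\end{lemma}
\begin{proof}
For $u\in X'$ let $v_u\in Z$ solve $q(v_u,\cdot)=q(u,\cdot)$ on $Z$. The vectors $u-v_u$ form a $q$-orthogonal complement of $Z$. Take $q'(u)=q(u-v_u)=q(u)-q(u,v_u)$.
\end{proof}

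\subsection{One-dimensional operators}\label{ss-1d}
Let $T$ be as in \eqref{T}, but with arbitrary real $\omega_{j\pm}$, symmetric $B_j$ and bounded $V$. We use the following standard facts, cf.~\cite{BK}.
\begin{itemize}
\item[(T1)] The resolvent is norm continuous in $V$ and in the vertex conditions. It differs from the Dirichlet resolvent by an operator of rank at most $2M$.
\item[(T2)] Whatever the vertex conditions, a normalized eigenfunction with eigenvalue $\lambda$ satisfies $|f|^2\le C(1+\lambda_-^{1/2})$, where $\lambda_-=\max\{0,-\lambda\}$. If $\lambda$ is bounded below, then also $|f'|^2\le C\jap\lambda$.
\item[(T3)] Let $x,y$ be linear coordinates on the Cauchy data in which $\sum(f'_{j\pm}g_{j\pm}-f_{j\pm}g'_{j\pm})(0)$ equals $y(f)\cdot x(g)-x(f)\cdot y(g)$, for example $x=\mathbf a$, $y=\mathbf b$. Along an analytic family of conditions $y=Dx$ with symmetric $D$, the eigenvalue branches satisfy $\dot\lambda=\dot Dx\cdot x$, evaluated on a normalized eigenfunction.
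\end{itemize}
Near given values of the parameters, number the eigenvalues consecutively in both directions from a fixed point of the resolvent set, and use the value $-\infty$ once the lower ones are exhausted. By (T1) this numbering is continuous, and two such numberings differ by a shift. As the parameter space is simply connected, the global numbering $\lambda_n$ of the introduction is well defined. Put $\widetilde N(\lambda)=\max\{n:\lambda_n<\lambda\}$.

Now let $\omega,B,V$ be bounded, $z\in[0,1]$ and $|\lambda-z/h^2|\le C_0$. Define $F_{j\pm}$ by \eqref{F}, and let $\varphi_{j\pm}$ be its Pr\"ufer angle:
\[
\cot\varphi=F'/F,\qquad\varphi'=\cos^2\varphi+z\sin^2\varphi,\qquad\varphi(0)=\omega .
\]
We call $R\ge3$ \emph{admissible} for $F$ if $|\cot\varphi(R)|<10M$. The transfer matrix over $(0,R)$ has determinant $1$ and norm $\cO(R)$, so in this case $|F(R)|\ge c/R$. By the equation for $\varphi$, the non-admissible points of a unit interval have measure at most $4/(10M)$. Hence every unit interval in $[3,\infty)$ contains an $R$ which is admissible for all $F_{j\pm}$, and we fix such an $R$. Constants $C_R$, symbols $\cO_R$ and the required smallness of $h$ may depend on an upper bound for $R$. No constant depends on $h$, $z$ or $\lambda$.

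Let $I$ be the disjoint union of the rescaled and shortened edges $(R,l_j/h-R)$. For $f\in H^1(I)$ define $f_{j\pm}(s)$ as before, with $s$ now the rescaled distance from $A_j$, and put $\bc_{j\pm}=f_{j\pm}(R)/F_{j\pm}(R)$. On any interval we write $\ft(f,g)=\int(f'g'-zfg)\,ds$. Set
\begin{gather*}
\ft_R(f)=\ft(f)+\sum_{j,\pm}\cot\varphi_{j\pm}(R)\,f_{j\pm}(R)^2,\qquad\cR=\cR(f)=\|\ft_R(f,\cdot)\|_{H^1(I)^*},\\
\ft_{R,\lambda}(f)=\ft_R(f)+\int_I\big(z-h^2\lambda+h^2V(hs)\big)f^2ds+h\sum_jB_j\bc_j\cdot\bc_j,\qquad m_R=\sum_{j,\pm}\Big\lfloor\frac{\varphi_{j\pm}(R)}\pi\Big\rfloor .
\end{gather*}
The point of the next lemma is that an error which is quadratic in the residual $\cR$ need not tend to zero with $h$.

\begin{lemma}\label{lem-1d}
{\rm(i)} For small $h$ one has $\widetilde N(\lambda)=m_R+\ind\big(\ft_{R,\lambda}+\cO_R(h^2)|\bc|^2\big)$.

{\rm(ii)} There is $\delta_0>0$, depending only on $M$, with the following property. Let $h/2\le\eps\le h^\sigma$ with $\sigma>\frac12$, and let $\ft'$ be a form on $H^1(I)$ with
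\begin{equation}\label{err}
|\ft'(f)-\ft_{R,\lambda}(f)|\le\delta_0\cR^2+C_R\big(\eps^2\|f\|_\infty^2+h^3\|f\|^2_{H^1}\big).
\end{equation}
Then for small $h$ one has $\widetilde N(\lambda-\delta)\le m_R+\ind\ft'\le\widetilde N(\lambda+\delta)$ with $\delta=C_R'\eps^2/h$.
\end{lemma}

\begin{proof}
(i) Let $T^{\rm in}$ be the operator on the $2M$ arms of length $hR$, with the same vertex conditions and with Dirichlet conditions at the free ends. Number its eigenvalues by continuity too. For $\lambda$ outside its spectrum let $\ft^{\rm red}$ be the form of $T-\lambda$ on the functions which solve the equation, including the vertex conditions, on the arms. By Lemma~\ref{lem-schur}, the usual counting functions of $T$ and $T^{\rm in}$ differ by $\ind\ft^{\rm red}$. Hence $\widetilde N-\widetilde N^{\rm in}-\ind\ft^{\rm red}$ does not depend on $\lambda$. It is locally constant in the parameters, as one sees by taking $\lambda$ outside both spectra, and it vanishes in the periodic case. So it vanishes identically.

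In the rescaled variable a solution on the arms has the components $\mathbf a_\pm F_\pm+h(B\mathbf a)_\pm G_\pm+\cO_R(h^2|\mathbf a|)$, where $G''=-zG$ and $FG'-F'G=1$. Therefore
\[
f'_\pm(R)=\cot\varphi_\pm(R)\,f_\pm(R)+h(B\bc)_\pm/F_\pm(R)+\cO_R(h^2|\bc|),
\]
so that $\ft^{\rm red}$ is, after rescaling, the form in (i). Since $F_\pm(R)\ne0$, no eigenvalue of $T^{\rm in}$ meets $\lambda$ while $B$, $V$ and $\lambda-z/h^2$ are deformed linearly to zero. Sturm's theory then gives $\widetilde N^{\rm in}(\lambda)=m_R$.

(ii) Let $A$ be the operator of $\ft_{R,\lambda}$ in $L^2(I)$, and put $a(f)=\||A|^{1/2}f\|^2$. For small $h$ the quantities $a(f)+\|f\|^2$ and $\|f\|^2_{H^1}$ are comparable, with constants depending only on $M$. Consequently,
\[
\cR^2\le Ca(f)+C_R\big(h^2\|f\|_\infty^2+h^4\|f\|^2\big).
\]
Write the eigenvalues of $A$ as $h^2(\mu_m-\lambda)$, with normalized eigenfunctions $\phi_m$. As in (T1) and (T2), the $\mu_m$ interlace with the Dirichlet eigenvalues up to a shift by $2M$, and $\|\phi_m\|^2_\infty\le Ch(1+(\mu_m)_-^{1/2})$. Thus $\sum_m\|\phi_m\|_\infty^2/(1+|\mu_m-\lambda|)\le Ch$, and the Cauchy--Schwarz inequality gives
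\[
\|f\|_\infty^2\le C\big(h^{-1}a(f)+h\|f\|^2\big).
\]
As $\eps^2/h\to0$, for small $\delta_0$ and $h$ the right-hand side of \eqref{err} is at most $\frac12a(f)+K\|f\|^2$ with $K=C_Rh\eps^2$. So $\ind\ft'$ lies between the numbers of eigenvalues of $A$ below $-2K$ and below $2K$. By (i), the same argument places $\widetilde N(\lambda\pm\delta)-m_R$ between the numbers of eigenvalues of $A$ below $\pm h^2\delta-2K$ and below $\pm h^2\delta+2K$, after increasing $C_R$. Take $h^2\delta=4K$.
\end{proof}

\begin{lemma}\label{lem-volt}
Let $g=f_{j\pm}-\bc_{j\pm}F_{j\pm}$. There is $r_1$ with $\|r_1\|_{L^2}\le\cR$ such that $|g|+|g'-r_1|\le C\jap{s-R}^{3/2}\cR$ for $R\le s\le\min_il_i/(2h)$. For $z\ge\frac12$ the exponent $\frac32$ can be replaced by $\frac12$.
\end{lemma}
\begin{proof}
For test functions $\phi$ in this channel which vanish at the right end of the interval, integration by parts and the Riesz theorem give $\ft(g,\phi)=\ft_R(f,\phi)=\int(r_0\phi+r_1\phi')$ with $\|r_0\|^2+\|r_1\|^2\le\cR^2$. So $y=g'-r_1$ satisfies $g'=y+r_1$, $y'=-zg-r_0$ and $g(R)=y(R)=0$. Apply Duhamel's formula.
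\end{proof}

\section{The $\delta$-interaction supported on a broken line}\label{sec-line}

\subsection{The energy space and the guided mode}
In Sections~\ref{sec-line} and \ref{sec-trunc} we let $z\in[0,1]$ and $\theta\in\Theta$, where $\Theta\subset(0,\pi)$ is any compact interval containing $\frac\pi2$. We fix $\frac12<\sigma<\sigma_1<\nu:=\min_\Theta\frac\pi{2\max\{\theta,\pi-\theta\}}$. All estimates are uniform in $(\theta,z)$. Put
\[
q(u)=\int_{\R^2}\big(|\nabla u|^2+(1-z)u^2\big)-2\int_{\Gamma_\theta}u^2,\qquad\|u\|^2=\int_{\R^2}\big(|\nabla u|^2+(1-z)u^2\big)+\int_{\Gamma_\theta}u^2,
\]
and let $X$ be the space of $u\in H^1_{\rm loc}$ of \emph{finite energy}, $\|u\|<\infty$. A solution of \eqref{model} is a function $U\in H^1_{\rm loc}$ with $q(U,v)=0$ for all compactly supported $v\in H^1$. Let $d$ be the distance to $\Gamma_\theta$. The Hardy inequality $\int_0^Sv^2(1+t)^{-2}dt\le4\int_0^Sv'^2dt+2v(0)^2$, applied on circles, gives
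\begin{equation}\label{hardy}
\|u/(1+d)\|_{L^2}\le C\|u\|.
\end{equation}
So $X$ is a Hilbert space in which $C_c^\infty$ is dense, also for $z=1$. We fix a parity in $x_2$ and identify a function of this parity with $\sqrt2$ times its restriction to the upper half-plane.

Orient $t$ towards the sector $|\arg x|<\theta$. Fix $\rho>0$ so small that the cones $|t|<2\rho s$ around the two rays are disjoint. Let $\psi(t)=e^{-|t|}$. For $s\ge1$ let $\Psi(s,\cdot)$ be the function $\chi(t/\rho s)\psi(t)$ normalized in $L^2(dt)$, and put $Pv(s)=\int\Psi v\,dt$. If $g(1)=0$ and one of $g,v$ has compact support, an integration by parts in $t$ gives
\begin{equation}\label{id0}
q(g\Psi,v)=\ft(g,Pv)+e(g,v),\qquad e(g,v)=\iint\big(\Psi_s(gv_s-g'v)+(\Psi-\Psi_{tt})gv\big)\,ds\,dt,
\end{equation}
where $\Psi_{tt}$ is taken off $t=0$. The coefficients of $e$ decay exponentially, so for a small $c_0>0$,
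\begin{equation}\label{ebound}
|e(g,v)|\le C\|e^{-c_0s}g\|_{H^1}\|e^{-c_0|x|}v\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem-gard}
There are $c,C,r_0>0$ such that for all $v\in X$,
\[
q(v)\ge c\|v\|^2+\sigma_1^2\|v/\jap x\|^2_{L^2}-C\|Pv\|^2_{L^2(1,\infty)}-C\|v\|^2_{L^2(|x|<r_0)}.
\]
\end{lemma}
\begin{proof}
For $v\in H^1(\R)$ one has $\int v\psi=2v(0)+\int\operatorname{sgn}(t)\psi v'$. Hence $2|v(0)|\le|\int v\psi|+\|v'\|_{L^2}$, and
\begin{equation}\label{trans}
\int v'^2-2v(0)^2\ge\frac18\int v'^2+v(0)^2-6\Big(\int v\psi\Big)^2.
\end{equation}
For large $S$, products of logarithmic cut-offs in $|x|$ and in $d$ give a partition $\chi_1^2+\chi_2^2+\chi_3^2=1$ with supports in
\[
\{|x|\le S^4\},\qquad\{|x|\ge S^3,\ d\le S^2\},\qquad\{d\ge S\},
\]
and with $|\nabla\chi_i|\le C/((1+d)\log S)$. By \eqref{hardy}, the IMS localization errors for $q$ and for $\|\cdot\|^2$ are $o(1)\|v\|^2$ as $S\to\infty$.

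The trace inequality gives $q(\chi_1v)\ge\frac12\|\chi_1v\|^2-C\|\chi_1v\|_{L^2}^2$. Since $\chi_2\psi-\chi_2(s,0)\Psi=o(1)e^{-|t|/2}$, inequality \eqref{trans} gives $q(\chi_2v)\ge\frac18\|\chi_2v\|^2-C\|Pv\|_{L^2}^2-o(1)\|v\|^2$. Moreover, $\|\chi_2v/\jap x\|_{L^2}=o(1)\|v\|$. Finally, $\chi_3v$ vanishes on $\Gamma_\theta$, so the Poincar\'e inequality in the angle gives $q(\chi_3v)=\|\chi_3v\|^2\ge\nu^2\|\chi_3v/|x|\|^2_{L^2}$. Add these estimates and use $\sigma_1<\nu$.
\end{proof}

\subsection{Absence of embedded eigenvalues}

\begin{lemma}\label{lem-emb}
Equation \eqref{model} has no non-zero solution $u\in X$.
\end{lemma}
\begin{proof}
For $z=1$ the dilate $u(a\,\cdot)$ solves the equation with the coupling $2a$ in place of $2$. So it is orthogonal to $u$ in $L^2(\Gamma_\theta)$ for $a\neq1$. Letting $a\to1$ we get $u|_{\Gamma_\theta}=0$, and then $u=0$.

Let $p=\sqrt{1-z}\in(0,1]$. After a dilation, $(1-\Delta)u=\frac2pu\,\delta_{\Gamma_\theta}$. The trace $\phi\in L^2(0,\infty)$ of $u$ on a ray then satisfies
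\begin{equation}\label{BS}
\pi p\,\phi=(\mathsf K_0\pm\mathsf K_{2\theta})\phi,
\end{equation}
where $\mathsf K_\gamma$ is the bounded operator with the kernel $K_0(|r-r'e^{i\gamma}|)$. Put $\widehat\phi(\tau)=\int_0^\infty K_{i\tau}(r)\phi(r)dr$. This function is bounded, since $|K_{i\tau}|\le K_0\in L^2$. Formulas 6.794.1 and 6.576.4 of \cite{GR} give
\[
\langle\mathsf K_\gamma\phi,\phi\rangle=\frac2\pi\int_0^\infty\widehat\phi(\tau)^2\cosh((\pi-\gamma)\tau)\,d\tau,\qquad
\int_0^\infty K_{i\tau}K_{i\tau'}\,dr=\frac{\pi^2}{2(\cosh\pi\tau+\cosh\pi\tau')}.
\]
The first identity is obtained for $0<\gamma<2\pi$ and $\phi\in C_c(0,\infty)$. It extends to $\gamma=0$ by monotone convergence, and then to all $\phi\in L^2$. Pair \eqref{BS} with $K_{i\tau}$ and write $x=\cosh\pi\tau$ and $g(x)=\widehat\phi(\tau)$. Then $g\in L^2\cap L^\infty(1,\infty)$ and
\begin{equation}\label{carl}
\pi p\,g(x)=\int_1^\infty\frac{w(y)g(y)}{x+y}\,dy,\qquad w(\cosh\pi\tau)=\frac{\cosh\pi\tau\pm\cosh(\pi-2\theta)\tau}{\sinh\pi\tau}.
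\end{equation}
Here $w$ is positive, integrable near $1$, and $w(x)=1+\cO(x^{-a_0})$ at infinity with some $a_0>0$.

Extend $g$ to $(0,1)$ by \eqref{carl}, and extend $w$ by zero. For the Mellin transform $\mathcal Mg(\xi)=\int_0^\infty g(x)x^{\xi-1}dx$ we obtain
\[
(p\sin\pi\xi-1)\,\mathcal Mg(\xi)=\mathcal M[(w-1)g](\xi),\qquad0<\Re\xi<\tfrac12 .
\]
Suppose that $\int_1^\infty|g|x^{a'-1}dx<\infty$ for all $a'<a$, which is true for $a=\frac12$. Then the right-hand side is holomorphic for $0<\Re\xi<a+a_0$ and bounded on closed substrips. As $p\le1$, all zeros of $p\sin\pi\xi-1$ with $0<\Re\xi<2$ lie on the line $\Re\xi=\frac12$. They are not poles of $\mathcal Mg$, because by Plancherel's theorem its $L^2$ norms on vertical lines stay bounded as $\Re\xi\uparrow\frac12$. So $\mathcal Mg$ is holomorphic for $0<\Re\xi<\min\{a+a_0,2\}$ and decays exponentially in $\Im\xi$. By Mellin inversion, $g=\cO(x^{-a'})$ for all $a'<\min\{a+a_0,2\}$. After finitely many such steps we have $g=\cO(x^{-3/2})$.

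Now multiply \eqref{carl} by $x$ and let $x\to\infty$. This gives $\int wg=0$. By symmetrization,
\[
2\pi p\int xwg^2\,dx=\iint\frac{2x}{x+y}(wg)(x)(wg)(y)\,dx\,dy=\Big(\int wg\Big)^2=0 .
\]
Hence $\widehat\phi=0$. Pairing \eqref{BS} with $\phi$ shows that $\phi=0$, and so $u=0$.
\end{proof}

\subsection{Scattering solutions}
Put $b=c_0/10$. Let $Y_{\pm b}$ be the Hilbert space with the squared norm $\|u-\eta(Pu)\Psi\|^2+\|e^{\pm bs}Pu\|^2_{H^1(1,\infty)}$. Compactly supported functions are dense in it, and by \eqref{id0} the form $q$ extends boundedly to $Y_b\times Y_{-b}$. For a solution $G$ of $G''=-zG$ the functional $v\mapsto q(\eta G\Psi,v)$ extends to the exponentially localized functional
\[
\ell_G(v)=-\int(\eta''G+2\eta'G')Pv\,ds+e(\eta G,v),\qquad\ell_G\in Y_{-b}^*.
\]
With a sufficiently small $b'\in(0,b/2)$ put $\sw(x)=\jap x^\sigma\exp(b'\sqrt{1-z}\,\jap x)$. Considering $z\le\frac12$ and $z\ge\frac12$ separately, one sees that every $F$ as in \eqref{F} satisfies
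\begin{equation}\label{wF}
\|\sw^{-1}F\|_{H^1(S,\infty)}\le C\jap S^{1/2-\sigma},\qquad S\ge0 .
\end{equation}

\begin{proposition}\label{prop-U}
For each parity, \eqref{model} has a solution $U=\eta F\Psi+W$ with $F$ of the form \eqref{F} and $W\in X$. It is unique up to sign, one has $q(W,\cdot)=-\ell_F$, and the following hold.
\begin{itemize}
\item[(i)] $\ell_G(U)=GF'-G'F$. If $\ell\in Y^*_{-b}$ and $\ell(U)=0$, then $q(u,\cdot)=\ell$ has a unique solution $u\in Y_b$, and $\|u\|_{Y_b}\le C\|\ell\|$.
\item[(ii)] $\|e^{bs}PW\|_{H^1}+\|\sw W\|\le C$.
\item[(iii)] The phase $\omega$ is continuous in $(\theta,z)$ modulo $\pi$, so it has the continuous lift described in the introduction. With this choice and for fixed $\theta$, the function $W=W_z$ is continuous in $z$ in $H^1_{\rm loc}$, and $|\omega(z)-\omega(0)|+\|W_z-W_0\|_{H^1}\le Cz$ for small $z$.
\end{itemize}
\end{proposition}

\begin{proof}
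Let $Z_2=\{v\in X:Pv=0\text{ on }[2,\infty)\}$. Up to one dimension, $Y_{\pm b}$ is the direct sum of $Z_2$ and $\{g\Psi:e^{\pm bs}g\in H^1_0(2,\infty)\}$. Each term of $e$ contains at most one derivative, so $e$ is compact. Modulo compact operators, $q:Y_b\to Y^*_{-b}$ is therefore block diagonal. The block $q|_{Z_2}$ is coercive modulo compact terms by Lemma~\ref{lem-gard}. The other block is $-\partial^2-z$ on exponentially decaying functions. Its inhomogeneous equation is solved uniquely, with uniform bounds, by integrating from $+\infty$, and the only obstruction is the condition $g(2)=0$. So $q$ is Fredholm of index $-1$.

We claim that
\begin{equation}\label{apriori}
\|u\|_{Y_b}\le C\|q(u,\cdot)\|_{Y_{-b}^*}.
\end{equation}
Otherwise there are convergent parameters $(\theta_n,z_n)$ and unit vectors $u_n$ with $q(u_n,\cdot)\to0$. Any weak limit of $u_n$ in $H^1_{\rm loc}$ is a finite energy solution of the limit problem, hence zero by Lemma~\ref{lem-emb}. By Rellich's theorem all the compact terms above tend to zero. The uniform estimates for the two blocks then give $\|u_n\|_{Y_b}\to0$, a contradiction.

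Thus the range of $q$ has codimension one. Since the solutions $G$ form a plane, there is a normalized $F$ with $-\ell_F=q(W,\cdot)$ and $\|W\|_{Y_b}\le C$. This gives $U$. Every solution of the stated form is a non-zero element of $Y_{-b}$ annihilating the range of $q$. This proves the uniqueness and the second part of (i). For the first part, apply \eqref{id0} to $q(\chi(s/S)\eta G\Psi,U)=0$, integrate by parts in $s$, and let $S\to\infty$.

(ii) For $\sw_n=\min\{\sw,n\}$ one has $q(\sw_nW)=-\ell_F(\sw_n^2W)+\int|\nabla\sw_n|^2W^2$. The first term is bounded, and $|\nabla\sw_n|^2\le\sw_n^2\big(\sigma_1^2\jap x^{-2}+Cb'^2(1-z)\big)$. In the cone, $|1-\sw_n(s,0)/\sw_n(s,t)|\le Ct^2/s$. Together with the decay of $PW$ and \eqref{hardy}, this gives $\|P(\sw_nW)\|_{L^2}\le a\|\sw_nW\|+C_a$ for each $a>0$. For small $a$ and $b'$, Lemma~\ref{lem-gard} yields $\|\sw_nW\|\le C$. Let $n\to\infty$.

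(iii) Along a convergent sequence of parameters, every weak limit of the bounded pairs $(F,W)$ solves the limit problem. So the uniqueness implies continuity, and for fixed $\theta$ the local convergence is strong by Caccioppoli's inequality. Now let $z$ be small, and let $G$ be the affine function with the Cauchy data of $F_z$. With $q$ and $\ell_G$ taken at $z=0$, one has $q(W_z,\cdot)+\ell_G=\cO(z)$ in $Y_{-b}^*$. Evaluation at $U_0$ gives $\sin(\omega(z)-\omega(0))=\cO(z)$. Then \eqref{apriori} gives $W_z-W_0=\cO(z)$.
\end{proof}

\subsection{The phases at zero energy}

\begin{lemma}\label{lem-beta}
Formulas \eqref{beta} hold for all $\theta\in(0,\pi)$.
\end{lemma}
\begin{proof}
Let $z=1$. Put $(\mathsf c,\omega^0)=(\cos,\frac\pi2)$ in the even case and $(\mathsf c,\omega^0)=(\sin,0)$ in the odd case. The solution $U$ is locally bounded, since locally it is a harmonic function plus a single layer potential with an $L^2$ density. By Proposition~\ref{prop-U}, its trace on the ray is $\phi(r)=\sin(r+\omega)+\phi_1(r)$ with $\jap r^\sigma\phi_1\in L^2$. Hence
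\[
\widetilde\phi(\xi):=\lim_{S\to\infty}\int_0^\infty\phi(r)r^{\xi-1}\chi(r/S)\,dr=\Gamma(\xi)\sin(\omega+\tfrac{\pi\xi}2)+\mathcal M\phi_1(\xi)
\]
is holomorphic for $0<\Re\xi<\sigma+\frac12$.

For $0<\Re\xi<\sigma-\frac12$ we test the equation, in polar coordinates $(r,\vartheta)$, with $r^\xi y(\vartheta)\chi(r/S)$. Here $y=\mathsf c(\xi\vartheta)/\mathsf c(\xi\theta)$ on $(0,\theta)$ and $y=\mathsf c(\xi(\pi-\vartheta))/\mathsf c(\xi(\pi-\theta))$ on $(\theta,\pi)$. In Green's formula the area term is $\cO(S^{\Re\xi-2})\int_{S/2<r<S}|U|=\cO(S^{\Re\xi-\sigma})$. In the limit we get
\[
2\widetilde\phi(\xi+1)=\big(y'(\theta-0)-y'(\theta+0)\big)\widetilde\phi(\xi)=\frac{\mp\xi\sin\pi\xi}{\mathsf c(\theta\xi)\,\mathsf c((\pi-\theta)\xi)}\,\widetilde\phi(\xi).
\]
For $\varrho(\xi)=\widetilde\phi(\xi)/\big(\Gamma(\xi)\sin(\omega^0+\frac{\pi\xi}2)\big)$ this reads
\[
\varrho(\xi+1)=m(\xi)\varrho(\xi),\qquad m(\xi)=\frac{\mathsf c(\pi\xi/2)^2}{\mathsf c(\theta\xi)\,\mathsf c((\pi-\theta)\xi)}.
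\]
The function $\log m$ is holomorphic for $|\Re\xi|<\frac12$, real and even on the imaginary axis, and exponentially decaying. Put
\[
\Xi(\xi)=-\frac12\int_\R\log m(i\tau)\cot\pi(\xi-i\tau)\,d\tau\quad(0<\Re\xi<1),\qquad\mathcal I=\int_0^\infty\log m(i\tau)\,d\tau .
\]
By shifting the contour, $\Xi$ extends to $-\frac12<\Re\xi<\frac32$, is bounded on closed substrips, and satisfies $\Xi(\xi+1)-\Xi(\xi)=\log m(\xi)$. Also $\Xi(\frac12+i\tau)\to\pm i\mathcal I$ as $\tau\to\pm\infty$.

So $\varrho e^{-\Xi}$ extends to a $1$-periodic meromorphic function of polynomial growth. Poles could only occur at the integers in the even case. They are absent, because $\widetilde\phi(\xi)=\cO(1/\xi)$ as $\xi\downarrow0$. Hence $\varrho e^{-\Xi}$ is constant. By Stirling's formula and the Riemann--Lebesgue lemma, $\varrho(\frac12+i\tau)\to e^{\mp i(\omega-\omega^0)}$ as $\tau\to\pm\infty$. Comparing the two limits gives $\omega-\omega^0+\mathcal I\in\pi\mathbb Z$, and this number is zero by continuity in $\theta$.

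Finally, with the upper signs in the even case,
\[
m(i\tau)=\frac{(1\pm e^{-\pi\tau})^2}{(1\pm e^{-2\theta\tau})(1\pm e^{-2(\pi-\theta)\tau})}.
\]
The integral $\int_0^\infty\log(1\pm e^{-a\tau})d\tau$ equals $\frac{\pi^2}{12a}$ and $-\frac{\pi^2}{6a}$, respectively. So $-\mathcal I=\beta(\theta)$ in the even case and $-\mathcal I=-2\beta(\theta)$ in the odd case.
\end{proof}

\section{Neighborhoods of straight corners}\label{sec-trunc}
We localize near the vertex by removing the guided mode only, without cutting the plane. Put
\[
Z_R=\{v\in X:Pv=0\text{ on }[R,\infty)\},\qquad\Pi_Rv=v-g\Psi,
\]
where $g=Pv$ on $[R,\infty)$ and $g(s)=Pv(R)\,\eta(s-R+2)$ for $s<R$. Then $\Pi_R$ is a projection onto $Z_R$ which preserves compactness of supports. One has $\|v-\Pi_Rv\|\le C\|Pv\|_{H^1(R,\infty)}$ and $\|\Pi_Rv\|\le Ce^{bR}\|v\|_{Y_{-b}}$. The index of $q|_{Z_R}$ is finite by Lemma~\ref{lem-gard}.

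\begin{lemma}\label{lem-trunc}
There is $R_0$ such that the following hold on the set of $(\theta,z,R)$ for which $R>R_0$ is admissible for $F$.
\begin{itemize}
\item[(i)] The form $q$ has gap $e^{-2bR}$ on $Z_R$.
\item[(ii)] The index of $q|_{Z_R}$ is locally constant.
\item[(iii)] If $z>0$ and $R$ is sufficiently large, depending on $z$, then $\ind q|_{Z_R}=\lfloor\varphi(R)/\pi\rfloor$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\ell\in Z_R^*$ have norm $1$. By Proposition~\ref{prop-U}(i) there are $G$ and $u_1\in Y_b$, both of size $\cO(e^{bR})$, with $\ell_G+q(u_1,\cdot)=\ell\circ\Pi_R$. Since $|PU(R)|\ge c/R$, we can add a multiple of $U$ to $\eta G\Psi+u_1$ so that the sum $u$ satisfies $Pu(R)=0$. Put $g=1_{s>R}Pu$ and $v=u-g\Psi\in Z_R$. Then $\|v\|\le CR^4e^{bR}$. By \eqref{id0}, $q(v,\cdot)=\ell-e(g,\cdot)$ on $Z_R$, and $\|e(g,\cdot)\|\le CR^3e^{(b-c_0)R}\le\frac12$. A Neumann series gives a right inverse of $q|_{Z_R}$ of norm at most $e^{2bR}$. By symmetry it is the inverse.

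(ii) Let the parameters converge, and denote the corresponding forms by $q_n$. For $\phi\in C_c^\infty$ the functions $\phi_n=\Pi_{R_n}\phi$ converge in $H^1$ to $\phi_\infty=\Pi_R\phi$, and such limits are dense in $Z_R$. Hence the index is lower semicontinuous.

Next, let $v_n\in Z_{R_n}$ be bounded and converge weakly in $H^1_{\rm loc}$ to $v$, so that $v\in Z_R$. Lemma~\ref{lem-gard}, applied to $v_n-\phi_n$, gives
\[
\liminf q_n(v_n)\ge2q(v,\phi_\infty)-q(\phi_\infty)-C_R\|v-\phi_\infty\|^2 .
\]
Letting $\phi_\infty\to v$ we get $q(v)\le\liminf q_n(v_n)$. Apply this to combinations of orthonormal bases of subspaces on which $q_n\le-e^{-2bR_n}\|\cdot\|^2$. Their weak limits span a negative subspace of the same dimension. So the index is upper semicontinuous too.

(iii) As $z\le\varphi'\le1$, we can move $\theta$ to $\frac\pi2$ and adjust $R$ continuously so that $\varphi(R)$ does not change. If $R$ was large enough, it stays above $R_0$. By (ii) it remains to treat the straight line.

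There put $\widetilde Pv=\int v\psi\,dt$. One has $q(v)=\ft(\widetilde Pv)+q(v-\psi\widetilde Pv)$, and the last term is non-negative by \eqref{trans}. By Sturm's theorem, $q$ has index $\lfloor\varphi(R)/\pi\rfloor$ on the space $\{v:\widetilde Pv=0\text{ on }[R,\infty)\}$. The map $\Pi_R$ from this space to $Z_R$, and the analogous map in the opposite direction, differ from the identity by $\cO(e^{-c_0R})$. This is much smaller than the gap, so the two indices agree.
\end{proof}

\section{Neighborhoods of curved corners and edges}\label{sec-curved}
Let $\Theta$ be the smallest interval containing $\frac\pi2$ and all $\theta_j$. From now on,
\begin{equation}\label{regime}
z\in[0,1],\qquad|\lambda-z/h^2|\le C_0,\qquad\lambda<h^{-2},\qquad\eps:=h\big(h+\sqrt{1-z}\big)^{\sigma-1},
\end{equation}
with a fixed $C_0\ge1$. After a dilation, $N(\lambda-h^{-2})$ is the index of
\[
q^h(u)=\int_{\R^2}\big(|\nabla u|^2+(1-h^2\lambda)u^2\big)-2\int_{\Gamma/h}u^2,\qquad u\in H^1(\R^2).
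\]
Let $\|u\|_h^2$ be the same expression with $-2$ replaced by $1$. We now use the model on the whole plane, with both parities together. Functions of $s$ then have two components, and the components $f_{j\pm}$ correspond to the two parities.

\subsection{Corners}
After an isometry, $A_j=0$ and the edges $\Gamma_j$, $\Gamma_{j-1}$ are tangent to the upper and the lower ray of $\Gamma_{\theta_j}$. For each of them let $\gamma$ be the arc-length parametrization starting at $A_j$ and $\mathsf n$ the inner normal, so that $\gamma''=k\mathsf n$. Put
\[
\Phi_j(x)=x+\sum\chi\Big(\frac t{2\rho s}\Big)\big(\gamma(s)+t\mathsf n(s)-x\big),\qquad Q(x)=\sum k(0)\,\chi\Big(\frac t{2\rho s}\Big)\Big(-st,\frac{s^2}2\Big).
\]
The sums run over the two rays, and each term is written in the frame of its ray and vanishes outside its cone. Then $D\Phi_j=1+DQ+\cO(|x|^2)$. So $\Phi_j$ is a bi-Lipschitz chart on a small disk $|x|<4r_*$. It maps $\Gamma_{\theta_j}$ to $\Gamma$ preserving the arc length, and it gives tubular coordinates for $|t|\le\rho s$.

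We use the rescaled charts $h^{-1}\Phi_j(hx)$ without further mention, and put $\chi_h(x)=\chi(h|x|/r_*)$. Let $[u]=|\nabla u|+(\sqrt{1-z}+\jap x^{-1})|u|$. If $u$ is supported in the chart, then
\begin{gather}
q^h(u,v)=q(u,v)+hq^1(u,v)+\cO(h^2)\int\jap x^2[u][v],\label{chart}\\
q^1(u,v)=\int\Big(\operatorname{div}Q\,\big(\nabla u\cdot\nabla v+(1-z)uv\big)-(DQ+DQ^T)\nabla u\cdot\nabla v\Big).\notag
\end{gather}
The density of $q^1$ is $\cO(|x|)[u][v]$, and for $|t|\le\rho s$ it equals $k(0)\,t\,(u_sv_s-u_tv_t-(1-z)uv)$. By \eqref{hardy} and Proposition~\ref{prop-U}(ii),
\begin{equation}\label{weights}
\|\sw[W]\|_{L^2}\le C,\qquad\text{and in the chart}\qquad h\jap x\le C\eps\,\sw(x),\quad\|[v]\|_{L^2}\le C\|v\|_h .
\end{equation}

For $\bc\in\R^2$ write $U=\bc_+U_++\bc_-U_-=\eta F\Psi+W$, and define
\begin{equation}\label{B}
B_j(z)\bc\cdot\bc=q^1(W,W)+2q^1(\eta F\Psi,W).
\end{equation}
The density of $q^1(\eta F\Psi)$ is odd in $t$. So \eqref{B} is simply $q^1(U)$, understood as the limit of integrals over large disks.

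\begin{lemma}\label{lem-B}
The matrix $B_j(z)$ is well defined and continuous on $[0,1]$, and $B_j(z)-B_j(0)=\cO(\sqrt z)$.
\end{lemma}
\begin{proof}
By \eqref{wF}, \eqref{weights} and $\sigma>\frac12$, both integrals in \eqref{B} converge uniformly in $z$. Continuity follows from Proposition~\ref{prop-U}(iii). For small $z$ the weight $\sw$ is exponential, so the Cauchy--Schwarz inequality gives $\int\jap x^6[W_z-W_0]^2\le C\|W_z-W_0\|_{H^1}\le Cz$. Also $F_z-F_0$ and its derivative are $\cO(z\jap s^3)$. This proves the last claim.
\end{proof}

\subsection{Edges}
On a rescaled edge put $\bar s=\min\{s,l_j/h-s\}$. For small $\rho$, tubular coordinates are valid in the disjoint regions $|t|<\rho\bar s$, with the Jacobian $J=1-htk(hs)$. For $\bar s\ge1$ let $\Psi^h(s,\cdot)$ be the function
\[
\chi(t/\rho\bar s)\big(\psi(t)+hk(hs)\psi_1(t)\big),\qquad\psi_1(t)=\tfrac t2(1-z-z|t|)\,e^{-|t|},
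\]
normalized in $L^2(J^{-1}dt)$. Put $P^hv=\int J^{-1}\Psi^hv\,dt$ and $\mu=h^2\lambda-h^2V(hs)$, with $V$ from \eqref{T}. In a corner chart, the kernel of $P^h-P$ and its $s$-derivative are $\cO(h)e^{-|t|/2}$.

\begin{lemma}\label{lem-edge}
For $g\in H^1$ supported in $\{\bar s\ge1\}$ one has
\begin{equation}\label{idh}
q^h(g\Psi^h,v)=\int\big(g'(P^hv)'-\mu\,gP^hv\big)ds+e^h(g,v),
\end{equation}
where $e^h$ has the following properties, after decreasing $c_0$ if necessary.
\begin{itemize}
\item[(i)] On the half-edge adjacent to a corner, $e^h=e+he^1+\cO(h^2)\iint(|g|+|g'|)(|v|+|v_s|)e^{-|t|/2}$. Here $e^1$ is independent of $h$ and satisfies \eqref{ebound}.
\item[(ii)] $e^h(g,g\Psi^h)=\int\mathsf q(\bar s)g^2ds+\cO\big(h^2\|e^{-c_0\bar s}g\|_{L^2}^2+h^3\|g\|^2_{H^1}\big)$, where $\mathsf q$ is the exponentially decaying function with $e(g_1,g_2\Psi)=\int\mathsf q\,g_1g_2\,ds$.
\end{itemize}
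\end{lemma}
\begin{proof}
In tubular coordinates the density of $q^h$ is $J^{-1}u_sv_s+Ju_tv_t+(1-h^2\lambda)Juv$. Integration by parts in $t$ gives \eqref{idh} with
\begin{gather*}
e^h(g,v)=\iint\big(J^{-1}\Psi^h_s\,gv_s-(J^{-1}\Psi^h)_s\,g'v+\mathsf r\,gv\big),\\
\mathsf r=-(J\Psi^h_t)_t+(1-h^2\lambda)J\Psi^h+\mu J^{-1}\Psi^h .
\end{gather*}
The terms on $t=0$ cancel, because $\psi_1\in C^1$ and $\psi_1(0)=0$. The cut-off contributes terms which decay exponentially in $\bar s$ at each order in $h$. Without it, the terms of order $1$ and $h$ in $\mathsf r$ vanish, since $\psi_1''-\psi_1=\psi'+2zt\psi$. An $s$-derivative of $hk(hs)$ is $\cO(h^2)$. This proves (i).

The normalization of $\Psi^h$ gives
\[
e^h(g,g\Psi^h)=\iint\Big(-(J^{-1})_s(\Psi^h)^2gg'+\big(J^{-1}(\Psi^h_s)^2+\mathsf r\Psi^h\big)g^2\Big).
\]
Integrate in $t$. By parity the coefficient of $gg'$ is $\cO(h^3)$, and the coefficient of $g^2$ has no term of order $h$. Up to the contribution of the cut-off, its term of order $h^2$ is
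\[
k^2\Big(\int\psi_1(\psi'+2zt\psi)\,dt+z\int t^2\psi^2dt\Big)-V=k^2\Big(\frac{-1+4z-5z^2}4+\frac z2\Big)-V=0 .\qedhere
\]
\end{proof}

\section{The $\delta$-interaction supported on a curve with corners}\label{sec-final}

\subsection{Decomposition of the form domain}
Let $R>R_0$ be admissible for all $F_{j\pm}$, and put
\[
Z^h=\{v\in H^1(\R^2):P^hv=0\text{ on }I\},\qquad n_R=\sum_{j,\pm}\ind q_{j\pm}|_{Z_R},
\]
where $q_{j\pm}$ is the model form for the half-angle $\theta_j$ and the parity $\pm$.

\begin{lemma}\label{lem-Zh}
For small $h$, the form $q^h$ has gap $\frac12e^{-2bR}$ and index $n_R$ on $(Z^h,\|\cdot\|_h)$.
\end{lemma}
\begin{proof}
Take the partition from the proof of Lemma~\ref{lem-gard} with $S=h^{-1/8}$, where $d$ is the distance to $\Gamma/h$ and $|x|$ refers to the charts. Inequality \eqref{hardy} remains valid for $d\le Ch^{-1/2}$, so the localization errors are $o(1)\|v\|_h^2$.

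Let $v\in Z^h$. Then $q^h(\chi_3v)=\|\chi_3v\|_h^2$. On the support of $\chi_2$ one has $J=1+o(1)$ and $P^hv=0$, so \eqref{trans} gives $q^h(\chi_2v)\ge\frac18\|\chi_2v\|_h^2-o(1)\|v\|_h^2$. Let $v_j$ be the part of $\chi_1v$ near $A_j$. By \eqref{chart}, the form and the squared norm of $v_j$ differ from the model ones by $o(1)\|v\|_h^2$. On $[R,\infty)$ one has $Pv_j=Pv_j-\chi_1(s,0)P^hv$, and hence $\|v_j-\Pi_Rv_j\|=o(1)\|v\|_h$. Impose the $n_R$ linear conditions that the $\Pi_Rv_j$ be orthogonal to the negative spectral subspaces of the model forms. By Lemma~\ref{lem-trunc}(i) we then have $q^h(v)\ge(e^{-2bR}-o(1))\|v\|_h^2$.

Conversely, let $v$ belong to the direct sum of these negative subspaces. The same localization in the models gives $q(\chi_1v)\le q(v)+o(1)\|v\|^2$. As above, a correction of size $o(1)\|v\|$ turns $\chi_1v$ into an element of $Z^h$. We obtain a subspace of dimension $n_R$ on which $q^h\le-(e^{-2bR}-o(1))\|\cdot\|_h^2$.
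\end{proof}

Let $\widetilde N_z$ be the function $\widetilde N$ of the operator $T_z$. The following comparison is the core of the paper.

\begin{proposition}\label{prop-main}
For small $h$, uniformly under \eqref{regime}, one has
\[
\widetilde N_z(\lambda-\delta)\le N(\lambda-h^{-2})\le\widetilde N_z(\lambda+\delta),\qquad\delta=C\eps^2/h .
\]
Moreover, $n_R=m_R$ for all $z$ and all sufficiently large admissible $R$.
\end{proposition}

\begin{proof}
\emph{Step 1: a complement of $Z^h$.} Let $f\in H^1(I)$. At the corner $A_j$ let $U_j=\eta F_j\Psi+W_j$ be the model solution with the amplitudes $\bc_j=\bc_j(f)$, so that $F_j(R)=f(R)$. Extend $f$ by $\eta F_j$ to the arms $s<R$, call the result $\hat f$, and put
\[
\mathcal Jf=\hat f\,\Psi^h+\sum_j\chi_hW_j .
\]
On $I$ one has $\|P^h\mathcal Jf-f\|_{H^1}\le CR(e^{-bR}+h)\|f\|_{H^1}$. For large $R$ and small $h$, the map $\mathcal J$ is therefore injective and $H^1(\R^2)=\mathcal JH^1(I)\dotplus Z^h$.

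Put $g_j=(f-F_j)\chi(hs/2r_*)$ for $s\ge R$ and $g_j=0$ for $s<R$. Then $\hat f=\eta F_j+g_j$ on the support of $\chi_h$. We drop the index $j$ from now on. Lemma~\ref{lem-volt} gives
\begin{equation}\label{g}
\|e^{-c_0s}g\|_{H^1}\le Ce^{-c_0R}\cR,\qquad\|\sw^{-1}g\|_{H^1}\le Ch^{-1/2}\cR .
\end{equation}

\emph{Step 2: the coupling.} Let $v\in Z^h$ with $\|v\|_h=1$. In \eqref{idh}, applied to $\hat f$, the one-dimensional integral extends only over the arms. There $\hat f=\eta F$ and $\mu=z+\cO(h^2)$, and $P^hv(R)=0$. So Lemma~\ref{lem-edge}(i) gives
\[
q^h(\hat f\Psi^h,v)=\sum_j\big(\ell_F(\chi_hv)+e(g,\chi_hv)\big)+\cO_R\big(h|\bc|+h\cR+h^2\|f\|_{H^1}\big).
\]
By \eqref{chart}, \eqref{weights} and $|\nabla\chi_h|\le Ch$, we have $q^h(\chi_hW,v)=q(W,\chi_hv)+\cO(\eps|\bc|)$. Since $q(W,\cdot)=-\ell_F$, the leading terms cancel, and \eqref{g} yields
\begin{equation}\label{coupling}
\|q^h(\mathcal Jf,\cdot)\|_{(Z^h)^*}\le Ce^{-c_0R}\cR+C_R\big(\eps|\bc|+h\cR+h^2\|f\|_{H^1}\big).
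\end{equation}

\emph{Step 3: the diagonal part.} We write $\approx$ for equality up to
\[
\cO_R\big(\eps^2|\bc|^2+h|\bc|\cR+h\cR^2+h^3\|f\|^2_{H^1}\big).
\]
Lemma~\ref{lem-edge}(ii) and an integration by parts on the arms give
\begin{equation}\label{d1}
q^h(\hat f\Psi^h)\approx\ft_{R,\lambda}(f)+\sum_j\big(-hB\bc\cdot\bc+\ell_F(\eta F\Psi)+2\ell_F(g\Psi)+e(g,g\Psi)\big).
\end{equation}
By \eqref{chart} and \eqref{weights}, both the second order terms and the tails $|x|>r_*/2h$ contribute $\cO(\eps^2|\bc|^2)$ to $q^h(\chi_hW)$. Hence
\begin{equation}\label{d2}
q^h(\chi_hW)\approx q(W)+hq^1(W)=-\ell_F(W)+hq^1(W).
\end{equation}

There are two cross terms. The function $\phi=P^h(\chi_hW)-\chi_h(s,0)PW$ is $\cO(h|\bc|)$ in $H^1$, so $\ft(g,\phi)=\ft_R(f,\phi)\approx0$. Using \eqref{idh}, \eqref{g} and the exponential decay of $PW$, we obtain
\begin{equation}\label{d3}
q^h(g\Psi^h,\chi_hW)\approx\ft(g,PW)+e(g,W)=q(g\Psi,W)=-\ell_F(g\Psi).
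\end{equation}
For $v$ supported in the chart, Lemma~\ref{lem-edge}(i), the equation for $F$ and \eqref{wF} give
\[
q^h(\eta F\Psi^h,v)=\ell_F(v)+h\ell^1_F(v)+\cO\big(h^2|\bc|\,\|\sw v\|\big)
\]
with an exponentially localized functional $\ell_F^1$ independent of $h$. For compactly supported $v$ a direct expansion of the left-hand side shows that $\ell^1_F(v)=q^1(\eta F\Psi,v)+q(\eta F\Psi^1,v)$, where $\Psi^1=\partial_h\Psi^h|_{h=0}$ is odd in $t$. By \eqref{wF} this identity extends to $v=W$. As $\ell_F$ annihilates functions which are odd in $t$, we have $q(\eta F\Psi^1,W)=-\lim_{S\to\infty}\ell_F(\chi(s/S)\eta F\Psi^1)=0$. Thus
\begin{equation}\label{d4}
q^h(\eta F\Psi^h,\chi_hW)\approx\ell_F(W)+hq^1(\eta F\Psi,W).
\end{equation}
Add to \eqref{d1} the sums over $j$ of \eqref{d2} and of twice \eqref{d3} and \eqref{d4}. By \eqref{B} and $\ell_F(U)=0$,
\begin{equation}\label{diag}
q^h(\mathcal Jf)\approx\ft_{R,\lambda}(f)+\sum_je(g,g\Psi),\qquad|e(g,g\Psi)|\le Ce^{-2c_0R}\cR^2 .
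\end{equation}

\emph{Step 4: counting.} By Lemmas~\ref{lem-schur} and \ref{lem-Zh}, $\ind q^h=n_R+\ind\ft'$ for a form $\ft'$ on $H^1(I)$. There is $R_1$, independent of $z$, such that $Ce^{2(b-c_0)R}\le\delta_0/2$ for $R\ge R_1$. For such $R$ and small $h$, estimates \eqref{coupling} and \eqref{diag} show that $\ft'$ satisfies \eqref{err}. By Lemma~\ref{lem-1d},
\begin{equation}\label{defect}
\widetilde N_z(\lambda-\delta)\le N(\lambda-h^{-2})-(n_R-m_R)\le\widetilde N_z(\lambda+\delta),\qquad\delta=C_R\eps^2/h .
\end{equation}

Fix $z$ and two admissible values of $R\ge R_1$. By (T1), a unit interval contains a bounded number of eigenvalues of $T_z$. So for small $h$ we can choose $\lambda$ such that the outer terms in \eqref{defect} coincide for both values. Hence $n_R-m_R$ does not depend on $R$. For $z>0$ it vanishes by Lemma~\ref{lem-trunc}(iii), and for $z=0$ it then vanishes by Lemma~\ref{lem-trunc}(ii). Finally, for each $z$ choose an admissible $R\in[R_1,R_1+1]$. This makes all the constants uniform.
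\end{proof}

\subsection{Asymptotics of edge-induced eigenvalues}

\begin{lemma}\label{lem-lev}
For each sufficiently large $C_1$ and for small $h$ one has $\widetilde N_0(-C_1)=\cK$.
\end{lemma}
\begin{proof}
For $z=0$ the $F_{j\pm}$ are affine, so $\cot\varphi_{j\pm}(R)\ge0$ for a large admissible $R$. Since $C_Rh\|f\|_\infty^2\le\|f'\|^2+C_R'h^2\|f\|^2$, the form in Lemma~\ref{lem-1d}(i) is non-negative for $\lambda=-C_1$. Therefore $\widetilde N_0(-C_1)=m_R=n_R\le\sum\ind q_{j\pm}=\cK$. Conversely, \eqref{bkp1} and Proposition~\ref{prop-main} give $\cK\le N(-C_1-1-h^{-2})\le\widetilde N_0(-C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The continuity of $\lambda_n(z)$ follows from Proposition~\ref{prop-U}(iii) and Lemma~\ref{lem-B}. Let $n>\cK$, $z=z_n$ and $\lambda_n=\lambda_n(z)$. We apply Proposition~\ref{prop-main} with $C_0=C_1+1$, and note that $\delta$ has the size claimed in the theorem.

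If $z=1$, then $\lambda_n\ge h^{-2}$. So $N(-\delta)\le\widetilde N_1(h^{-2})<n$, which means that $-\delta\le\Lambda_n\le0$.

If $0<z<1$, then $\lambda_n=z/h^2$. If $z=0$, then $-C_1\le\lambda_n\le0$ by Lemma~\ref{lem-lev}. In both cases $N(\lambda_n-\delta-h^{-2})\le\widetilde N_z(\lambda_n)<n$, so that $\Lambda_n\ge\lambda_n-h^{-2}-\delta$. The upper bound $\Lambda_n\le\lambda_n-h^{-2}+2\delta$ is trivial if its right-hand side is non-negative. Otherwise it follows from $N(\lambda_n+2\delta-h^{-2})\ge\widetilde N_z(\lambda_n+\delta)\ge n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Lemma~\ref{lem-1d}(i) and interlacing with the Dirichlet eigenvalues give $\widetilde N_z(\lambda)=\frac L\pi\sqrt{\lambda_+}+\cO(1)$ for $\lambda=z/h^2+\cO(1)$. With Proposition~\ref{prop-main} and the monotonicity of $N$ this proves \eqref{weyl}. In particular, both $E_{\cK+n}+\alpha^2/4$ and $E_n(T_\infty)$ are $(\pi n/L)^2+\cO(n)$ for large $n$. This proves \eqref{fixed} for $nh\ge c$, with any fixed $c>0$.

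Let $nh\le c$ with a small $c$. Then $z=z_{\cK+n}\le Cn^2h^2$ is small, and the error in Theorem~\ref{thm-main} is $\cO(h)$. Use the coordinates $(x,y)=(f(0),f'(0))$ in the critical channels and $(x,y)=(f'(0),-f(0))$ in the others. The vertex conditions of $T_\infty$ have the form $y=D_\infty x$. Those of $T_z$ are
\[
f(0)=\mathbf a\sin\omega-h(B\mathbf a)\cos\omega,\qquad f'(0)=h^{-1}\mathbf a\cos\omega+(B\mathbf a)\sin\omega
\]
in each channel. Here $\cos\omega=\cO(z)$ in the critical channels, while $\cos\omega$ is separated from zero in the others. Solving for $\mathbf a$ in terms of $x$ and using Lemma~\ref{lem-B}, we obtain $y=(D_\infty+D)x$ with a symmetric $D$ such that
\[
|Dx\cdot x|\le C(z/h+\sqrt z)|x_{\rm crit}|^2+Ch|x|^2 .
\]
Join $T_\infty$ to $T_z$ by interpolating the matrix and the potential linearly. By (T2) and (T3), the branch starting at $E_n(T_\infty)$ moves by $\cO(n^2h)$. It ends at $\lambda_{n+\iota}(z)$, where the integer $\iota$ is independent of $n$ and, by continuity, of the small parameter $z$. For $z=0$ no branch crosses the level $-C_1$ if $-C_1<E_1(T_\infty)-1$. Hence $\iota=\widetilde N_0(-C_1)=\cK$.
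\end{proof}

\subsection{The number of bound states}
\begin{proof}[Proof of Theorem~\ref{thm-count}]
Proposition~\ref{prop-main} with $z=1$ and $\lambda\uparrow h^{-2}$ gives
\[
\widetilde N_1(h^{-2}-1)\le N(0)\le\widetilde N_1(h^{-2}+1).
\]
The potential $V$ vanishes for $z=1$. Let $\lambda_n^0(p)$ be the eigenvalues of the operator \eqref{T} with $z=1$, $B=0$ and $h=1/p$. For eigenvalues comparable with $h^{-2}$, (T2) gives $|\mathbf a|\le C$. So by (T3) the removal of $B$ changes them by $\cO(1)$. For eigenvalues comparable with $p^2$, (T3) also gives
\[
\partial_p\lambda_n^0=p^{-1}\sum f_{j\pm}(0)f'_{j\pm}(0)=\cO(1).
\]
Thus $p^2-\lambda_n^0(p)$ has slope at least $p$ in this range. It follows that the theorem holds with $\mathcal N$ replaced by $\mathcal N^0(p)=\max\{n:\lambda_n^0(p)<p^2\}$.

It remains to show that $\mathcal N^0=\mathcal N$ for large $p$. By Lemma~\ref{lem-beta}, at the eigenvalue $p^2$ the vertex conditions say that $f_{j+}$ is a multiple of $\cos(ps+\beta_j)$ and $f_{j-}$ is a multiple of $\sin(ps-2\beta_j)$. The transmission and reflection coefficients are then $\frac12(e^{2i\beta_j}\pm e^{-4i\beta_j})$, and these are the coefficients in $\mathbf U(p)$. So $\mathcal N^0$ is left-continuous and jumps at $p$ by $\dim\ker(\mathbf U(p)-1)$.

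We now use the eigenphase counting of \cite{KS}. Since $\det\mathbf U(p)=\exp(2iLp-2i\sum\beta_j)$, the function $\mathcal N$ is integer-valued. The eigenphases of $\mathbf U(p)$ increase strictly, so $\mathcal N$ is left-continuous and has the same jumps as $\mathcal N^0$. Hence $\mathcal N-\mathcal N^0$ is constant for large $p$. Replace all $\beta_j$ by $\tau\beta_j$ with $\tau\in[0,1]$. Evaluating the difference at a point $p$ without a jump, we see that it is locally constant in $\tau$. For $\tau=0$ both functions are equal to $2\lceil Lp/2\pi\rceil-1$.
\end{proof}

\subsection{Asymptotics of corner-induced eigenvalues}
\begin{proof}[Proof of Proposition~\ref{prop-corner}]
Let $H^h=-\Delta-2\delta_{\Gamma/h}$, which is unitarily equivalent to $h^2H^\Gamma_\alpha$. Let $\mathcal L$ be the eigenspace of $\bigoplus_j(-\Delta-2\delta_{\Gamma_{\theta_j}})$ for the eigenvalue $\mu_0=4\mathcal E_n<-1$. By \eqref{bkp1}, exactly $\dim\mathcal L$ eigenvalues of $H^h$ tend to $\mu_0$, and the rest of the spectrum stays away from $\mu_0$.

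As the edges are $C^3$, in the charts the form of $H^h-\mu_0$ and the scalar product have expansions $\mathfrak p+h\mathfrak p^1+h^2\mathfrak p^2+o(h^2)$ and $\mathfrak m+h\mathfrak m^1+\cO(h^2)$ on exponentially decaying functions. For $\phi\in\mathcal L$ define $D_1\phi\in\mathcal L$ and $\phi_1\perp\mathcal L$ by
\[
\mathfrak p(\phi_1,\cdot)+\mathfrak p^1(\phi,\cdot)=\mathfrak m(D_1\phi,\cdot).
\]
Both $\phi$ and $\phi_1$ decay exponentially in $H^1$ by the Agmon estimate, because $\mu_0$ lies below the essential spectrum. The functions $u_\phi=\chi_h(\phi+h\phi_1)$ satisfy $(H^h-\mu_0)u_\phi=hu_{D_1\phi}+\cO(h^2)$ in $H^{-1}$. Hence their components orthogonal to the spectral subspace of $H^h$ near $\mu_0$ are $\cO(h^2)$ in $H^1$.

So the small eigenvalues of $H^h-\mu_0$ agree up to $\cO(h^4)$ with those of its form restricted to $\{u_\phi:\phi\in\mathcal L\}$. After orthonormalization this restriction is a symmetric matrix $hD_1+h^2D_2+o(h^2)$. By Rellich's theorem, the ordered eigenvalues of $D_1+hD_2$ have the form $a+a'h+\cO(h^2)$ as $h\downarrow0$. Division by $h^2$ gives the claim.
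\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} B.~Benhellal, N.~K\"orner, K.~Pankrashkin, \emph{Eigenvalue asymptotics for strong $\delta$-interactions supported on curves with corners}, arXiv:2512.14393.

\bibitem{BK} G.~Berkolaiko, P.~Kuchment, \emph{Introduction to quantum graphs}, Amer. Math. Soc., 2013.

\bibitem{BEKS} J.~F.~Brasche, P.~Exner, Yu.~A.~Kuperin, P.~\v Seba, \emph{Schr\"odinger operators with singular interactions}, J. Math. Anal. Appl. 184 (1994), 112--139.

\bibitem{CE} C.~Cacciapuoti, P.~Exner, \emph{Nontrivial edge coupling from a Dirichlet network squeezing: the case of a bent waveguide}, J. Phys. A 40 (2007), F511--F523.

\bibitem{EY} P.~Exner, K.~Yoshitomi, \emph{Asymptotics of eigenvalues of the Schr\"odinger operator with a strong $\delta$-interaction on a loop}, J. Geom. Phys. 41 (2002), 344--358.

\bibitem{GR} I.~S.~Gradshteyn, I.~M.~Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

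\bibitem{G} D.~Grieser, \emph{Spectra of graph neighborhoods and scattering}, Proc. London Math. Soc. 97 (2008), 718--752.

\bibitem{HK} B.~Helffer, A.~Kachmar, \emph{Semi-classical edge states for the Robin Laplacian}, arXiv:2102.07187.

\bibitem{KOBP} M.~Khalile, T.~Ourmi\`eres-Bonafos, K.~Pankrashkin, \emph{Effective operators for Robin eigenvalues in domains with corners}, Ann. Inst. Fourier 70 (2020), 2215--2301.

\bibitem{KS} T.~Kottos, U.~Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Physics 274 (1999), 76--124.

\bibitem{LPPS} M.~Levitin, L.~Parnovski, I.~Polterovich, D.~A.~Sher, \emph{Sloshing, Steklov and corners: asymptotics of Steklov eigenvalues for curvilinear polygons}, Proc. London Math. Soc. 125 (2022), 359--542.

\bibitem{L20} M.~A.~Lyalinov, \emph{Eigenfunctions of negative spectrum for the Schr\"odinger operator in a halfplane having singular potential on a ray and with Neumann boundary condition}, Zap. Nauchn. Sem. POMI 493 (2020), 232--258.

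\bibitem{L23} M.~A.~Lyalinov, \emph{On eigenfunctions of the essential spectrum of the model problem for the Schr\"odinger operator with singular potential}, Sb. Math. 214 (2023), 1415--1441.

\bibitem{MV} S.~Molchanov, B.~Vainberg, \emph{Scattering solutions in networks of thin fibers: small diameter asymptotics}, Comm. Math. Phys. 273 (2007), 533--559.

\bibitem{P26} K.~Pankrashkin, \emph{Non-resonant angles in a Robin eigenvalue problem}, arXiv:2610.13601.

\end{thebibliography}

\end{document}
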